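\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\tb}{tb}

\begin{document}

\title{Legendrian alternating links and dividing sets on checkerboard surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Legendrian analogue of the flyping theorem. Integer weightings of a Tait graph with diagonals, subject to the subtour inequalities, determine Legendrian alternating links of maximal Thurston--Bennequin number. These include all maximal fronts with the given alternating diagram. For a flype-free diagram whose twist regions are sufficiently long, we show that one local move accounts for all Legendrian isotopies between them. Weightings without diagonals are rigid, with no assumption on twisting. In particular, the Hamiltonian cycles of the Tait graph give Legendrian links which are distinct up to symmetry. We also find a maximal Legendrian alternating link with no front of minimal crossing number.
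\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

K\'alm\'an and Mathews \cite{KM} classified the tight contact structures on the handlebody left when $S^3$ is cut along the standard Seifert surface of a special alternating link. In their problem the surface and its sutures stay fixed. To study Legendrian representatives of the link itself, one must let the surface move and follow every dividing set it can acquire. We do this here for checkerboard surfaces of alternating links, orientable or not.

Smooth alternating links are classified by the flyping theorem \cite{MT}, and Ng \cite{Ng} found their maximal Thurston--Bennequin numbers. Much less is known about Legendrian isotopy. There are classifications for the unknot \cite{EF}, torus knots and the figure eight knot \cite{EH}, and twist knots \cite{ENV}, and there are bounds for double twist knots \cite{FV}. Dynnikov and Prasolov have an algorithm to compare two given Legendrian knots \cite{DP3}. Our aim is an explicit answer in terms of the diagram, for Tait graphs of any size.

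Let $G$ be a simple 2-connected plane graph with vertex set $V$, where $n=|V|\ge3$, and give each edge $e$ a positive integer $N_e$. Put a disc in each region of $G$, and join the discs by a band across each edge $e$, with $N_e$ right half twists. Here a half twist is \emph{right} or \emph{left} according as it adds $+\frac12$ or $-\frac12$ to the framing of a curve running along the band. We obtain a checkerboard surface $S$ of a reduced alternating diagram $D$ of the link $L=\partial S$. Every prime alternating link other than a $(2,k)$ torus link arises in this way, since flypes will bring parallel edges of a Tait graph together.

A \emph{diagonal} of $G$ is an arc across a region, joining two vertices which are not consecutive on its boundary. For $U\subset V$, we write $\partial U$ for the set of edges and diagonals with exactly one end in $U$.

\begin{defn}\label{def:conf}
A \emph{configuration} consists of a plane graph $H$, obtained from $G$ by adding non-crossing, non-isotopic diagonals, together with integer weights $z$ on its edges and a sign. We require $z(e)\ge-N_e$ on edges of $G$, and $z(d)\ge1$ on diagonals, and
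\begin{equation}\label{eq:subtour}
z(\partial U)\ge2\quad\text{for }\emptyset\ne U\subsetneq V,\qquad\text{with equality when }|U|=1.
\end{equation}
Draw $N_e+z(e)$ parallel arcs across each band of $S$, and $z(d)$ parallel copies of each diagonal in its disc. The \emph{sign} is a coorientation of the complement of these arcs in $S$ which changes across every arc.
\end{defn}

We write $\delta$ both for a configuration and for its signed arc system. There are always two choices of sign. The conditions (\ref{eq:subtour}) are the subtour constraints of the travelling salesman problem \cite{DFJ}. Their non-negative integer solutions are the Hamiltonian cycles, but we allow negative weights.

\begin{defn}\label{def:trans}
Let $d$ be a diagonal of weight $1$, between the faces $p$ and $q$ of $H$. Choose further sides $f$ of $p$ and $f'$ of $q$, each carrying at least one arc of $\delta$. Write $f=x_6x_1$, $d=x_5x_2$, $f'=x_4x_3$, where $x_1,\dots,x_6$ run around $p\cup q$ in either direction, and neighbours in this list may coincide. Subtract $1$ from the weights of $f,d,f'$, and add $1$ to those of $x_1x_2$, $x_3x_6$, $x_4x_5$, drawn in $p\cup q$. Insert or erase diagonals as needed, and keep the sign outside $p\cup q$. If no loop is created and (\ref{eq:subtour}) still holds, we call this a \emph{transition}.
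\end{defn}

On arc systems, a transition is a bypass surgery.

Consider cooriented positive tight contact structures on $S^3$ for which $L$ is Legendrian. Call two of them \emph{equivalent} if they are joined by a path of such structures. By Eliashberg's theorems \cite{El}, each equivalence class determines a Legendrian link in the standard $S^3$, up to Legendrian isotopy. Two classes give isotopic Legendrian links exactly when they differ by an orientation-preserving symmetry of $(S^3,L)$.

\begin{thm}\label{thm:exist}
For each configuration $\delta$ there is a tight contact structure $\xi_\delta$ on $S^3$, unique up to equivalence, for which $S$ is convex with Legendrian boundary and dividing set $\delta$. The resulting Legendrian link $\Lambda_\delta$ has maximal Thurston--Bennequin number. Every front with diagram $D$ and maximal Thurston--Bennequin number arises in this way.
\end{thm}

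Our main result says that transitions play the part of flypes.

\begin{thm}\label{thm:main}
Suppose that the two ends of an edge never separate $G$, and that $N_e\ge n-3$ whenever $e$ lies on a region with more than three sides. Then $\xi_\delta$ and $\xi_{\delta'}$ are equivalent if and only if $\delta$ and $\delta'$ are related by a sequence of transitions.
\end{thm}

In the absence of diagonals, no hypothesis is needed.

\begin{thm}\label{thm:rigid}
Let $G$ and the $N_e$ be arbitrary. If $\delta$ has no diagonals and $\xi_{\delta'}$ is equivalent to $\xi_\delta$, then $\delta'=\delta$. In particular, if $G$ has $h$ Hamiltonian cycles, then there are at least $2h$ equivalence classes with maximal Thurston--Bennequin number.
\end{thm}

For 3-connected graphs it is easy to account for symmetries.

\begin{cor}\label{cor:unmarked}
Let $G$ be 3-connected. Suppose that the $N_e$ are as in theorem \ref{thm:main}, or that $\delta$ has no diagonals. Then $\Lambda_\delta$ and $\Lambda_{\delta'}$ are Legendrian isotopic if and only if $\delta$ and $\delta'$ are related by transitions and an automorphism of $G$ preserving the $N_e$.
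\end{cor}

Theorem \ref{thm:main} also yields invariants which can be read directly from a front. A crossing of a knot diagram cuts the knot into two loops.

\begin{cor}\label{cor:cusps}
Assume the hypotheses of theorem \ref{thm:main}, and let $L$ be a knot. If two fronts with diagram $D$ and maximal Thurston--Bennequin number are equivalent, then each loop at each positive crossing has the same number of cusps in both.
\end{cor}

On the other hand, alternating fronts do not tell the whole story.

\begin{cor}\label{cor:nofront}
There is a prime alternating link with $13$ crossings, and a Legendrian representative of it with maximal Thurston--Bennequin number, which is not Legendrian isotopic to any front with $13$ crossings.
\end{cor}

These results fall short of a full Legendrian classification of alternating links. We do not prove that every representative with maximal Thurston--Bennequin number is some $\Lambda_\delta$, and we do not treat smaller Thurston--Bennequin numbers. We also do not know whether the hypotheses of theorem \ref{thm:main} can be removed.

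The method of following dividing sets through bypass moves is due to Colin, Etnyre and Honda \cite{Co,EH,Ho2}, and Dynnikov and Prasolov \cite{DP2} used dividing sets on spanning surfaces to distinguish Legendrian knots. Our construction of bypasses starts from the observation, central to \cite{KM}, that on a convex sphere the dividing set decides which bypasses exist. Condition (\ref{eq:subtour}) is an extremal case of the quasipositivity criterion of Feller, Lewark and Lobb \cite{FLL}.

\subsection{Organisation of the paper}

Section \ref{sec:background} collects what we need about convex surfaces and ribbons. Section \ref{sec:graphs} is combinatorial. There we show that the weighted graphs dual to configurations can be dismantled one Hopf band at a time. Section \ref{sec:structures} is the core of the paper: it constructs the $\xi_\delta$, and determines which bypasses are impossible and which exist. In section \ref{sec:knots} we turn to fronts and prove the corollaries.

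\section{Contact topology background}\label{sec:background}

\subsection{Convex surfaces}

We refer to \cite{Gi1,Ho1} and \cite[sec.\ 2]{KM} for convex surfaces, edge-rounding and bypasses. Our surfaces may be one-sided, as in \cite{DP1}. Such a surface is convex if it has a transverse contact vector field defined up to sign. This is equivariant convexity in the double cover of a tubular neighbourhood. The proofs of flexibility and Legendrian realisation use only local models, convex interpolation and Moser's method, so they apply equivariantly. We use the following facts.

The signed dividing set $\delta$ determines the germ of the contact structure up to isotopy. A signed arc system which cuts the surface into discs is realised by a tight germ. A surface with boundary in a tight manifold has no contractible closed dividing curve. A simple closed curve $\gamma$ which meets $\delta$ transversely and non-trivially can be made Legendrian, and the contact planes then twist $-\frac12|\gamma\cap\delta|$ times relative to the surface. So if $\gamma$ is an unknot in the tight $S^3$ with surface framing $\ell/2>0$, Bennequin's inequality $\tb(\gamma)\le-1$ gives
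\begin{equation}\label{eq:benn}
|\gamma\cap\delta|\ge\ell+2.
\end{equation}
(If $\gamma$ misses $\delta$, first push it across a dividing curve to create two intersections.)

Finally, consider an attaching arc on the boundary of a tight ball. If inwards bypass surgery leaves the dividing set connected, then the bypass exists inside the ball \cite[lem.\ 2.9]{Ho2}.

\subsection{Isotopy discretisation}

\begin{lem}\label{lem:discrete}
Let $S_0,S_1$ be connected convex surfaces in the tight $S^3$ with the same Legendrian boundary $\Lambda$, along each component of which the twisting is negative. If they are isotopic relative to $\Lambda$, then they are related by finitely many bypass attachments and isotopies through convex surfaces.
\end{lem}

\begin{proof}
For two-sided surfaces this is due to Colin and Honda \cite{Co,Ho2}. We reduce to the case of a disc. Keep the collar of $\Lambda$ in standard form throughout the isotopy. Choose arcs $c_0$ cutting $S_0$ into a disc, and let $c_1\subset S_1$ be the corresponding arcs. Arrange that each arc meets the dividing set, and make it Legendrian. Pushing a finger of an arc across a dividing curve stabilises the arc, with either sign as desired, and does not change the dividing set of the surface.

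The theorem of Fuchs and Tabachnikov \cite{FT}, whose proof takes place near the moving arcs, now applies. After enough stabilisations, the smooth isotopy from $c_0$ to $c_1$ can be approximated by an isotopy of Legendrian arcs with ends on $\Lambda$. Extend this to a contact isotopy preserving $\Lambda$. We may then assume that $S_0$ and $S_1$ agree near the Legendrian graph $\Lambda\cup c_1$ and are isotopic relative to it. Outside a standard neighbourhood of this graph they are discs with Legendrian boundary, to which the two-sided result applies.
\end{proof}

\subsection{Ribbons and plumbing}\label{sec:ribbons}

Let $R\subset S^3$ be a plumbing of positive Hopf bands. (A positive Hopf band has two left half twists.) Thicken $R$ to a handlebody $X=R\times[-1,1]$ with sutures $\partial R$, and let $M$ be the complementary sutured handlebody. Both are products. Each has a unique tight contact structure, and together these give the tight structure on $S^3$ \cite{To,Gi2}.

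Let $b$ be a non-separating properly embedded arc on one side $R\times\{\pm1\}$ of $X$. Plumbing a positive Hopf band along $b$ on that side is a positive stabilisation. It is achieved by adding to $X$ a standard neighbourhood of a Legendrian push-off of $b$ \cite[sec.\ 1]{HKM}. This takes place arbitrarily close to $b$. Hence \emph{a bypass in $M$ whose attaching arc misses $b$ survives the plumbing}.

\section{Weighted plane graphs}\label{sec:graphs}

\subsection{Admissible graphs}

Let $K$ be a connected bridgeless plane graph with integer weights $z$ on its edges. Write $V$ for its set of faces, and suppose $n=|V|\ge2$. We call $K$ \emph{admissible} if every cycle has weight at least $2$ and the boundary of every face has weight exactly $2$.

The boundary $\partial U$ of a set of faces is an edge-disjoint union of cycles, and every cycle is such a boundary. So admissibility is condition (\ref{eq:subtour}) for the dual graph. We call a cycle \emph{sharp} if it has weight $2$, and a set $U$ \emph{sharp} if $z(\partial U)=2$. The boundary of a sharp set is a single cycle.

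For disjoint $A,B\subset V$, let $z(A,B)$ be the total weight of the edges between $A$ and $B$. Let $z[U]$ be the sum of $z(u,v)$ over the unordered pairs in $U$. Then
\begin{equation}\label{eq:cut}
z(\partial(A\cup B))=z(\partial A)+z(\partial B)-2z(A,B),\qquad z(\partial U)=2|U|-2z[U].
\end{equation}
Thus $z[V]=n$, while $z[U]\le|U|-1$ for $\emptyset\ne U\subsetneq V$. If $A,B$ are sharp and $A\cup B\ne V$, then $z(A,B)\le1$, with equality exactly when $A\cup B$ is sharp.

\begin{lem}\label{lem:theta}
Suppose that three distinct edges of an admissible graph do not lie on a common sharp cycle. Then they lie on different branches of a theta subgraph, each of whose branches has weight $1$.
\end{lem}

\begin{proof}
Consider partitions of $V$ into sharp sets such that each of the three edges lies between different parts. The partition into singletons is one. Take one with the least number $k$ of parts. By hypothesis $k\ge3$.

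The numbers $z(A,B)$, over pairs of parts, are at most $1$ and add up to $k$. So at least $k$ pairs have $z(A,B)=1$. Each such pair has one of our three edges between its parts, for otherwise we could merge them. Hence $k=3$, and the three edges lie between the three different pairs. The parts are discs, and the union of any two is the complement of the third. So their boundaries form the required theta graph.
\end{proof}

\subsection{Ears}

A face $w$ is an \emph{ear} if $z(w,v)=1$ for two faces $v$ and $z(w,v)=0$ for all others. When $n=3$ every face is an ear.

\begin{lem}\label{lem:ears}
An admissible graph with $n\ge4$ has two ears $w,w'$ with $z(w,w')=0$.
\end{lem}

\begin{proof}
Let $P$ be the simple planar graph on $V$ whose edges are the pairs with $z(u,v)=1$. All other pairs have $z(u,v)\le0$, so the ears are the vertices of degree $2$ in $P$. The graph $P$ is connected, since every $z(\partial U)$ is positive. If a vertex $v$ separated it into sets $A,B$, then $z(v,A)\ge z(\partial A)\ge2$ and likewise $z(v,B)\ge2$, contradicting $z(\partial v)=2$. So $P$ is 2-connected.

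We use two standard facts about a 3-connected plane graph. No face contains every vertex, and if two faces share two vertices then they share the edge between them.

First, $P$ is not 3-connected. Let $-k$ be the sum of the negative $z(u,v)$. Then $P$ has $n+k$ edges and $k+2$ faces. If $P$ were 3-connected, the inequality $z[U]\le|U|-1$ would give a negative pair among the vertices of each face, and different faces would give different pairs. But there are at most $k$ negative pairs.

So $P$ has a separating pair of vertices. It suffices to show that each component left by such a pair contains an ear. Within that component choose a minimal set $W$ which is a component of $P-\{u,v\}$ for some separating pair $\{u,v\}$. If $|W|=1$ we are done, so suppose $|W|\ge2$.

Put $W'=V\setminus(W\cup\{u,v\})$, and let $s=z(W,u)$, $t=z(W,v)$ and $r=z(W,W')\le0$. By (\ref{eq:cut}), the inequalities for $W\cup\{u\}$ and $W\cup\{v\}$ read $t+r\ge s$ and $s+r\ge t$. So $r=0$ and $s=t\ge1$, and every pair between $W$ and $W'$ has weight zero. The pairs meeting $W$ therefore have total weight $|W|+s$. Let $-k$ now be the sum of the negative ones.

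Let $J$ be the graph on $W\cup\{u,v\}$ formed by the edges of $P$ meeting $W$, together with an edge $uv$. It is a minor of $P$, so it is planar. It is 3-connected, since a separating pair in $J$ would cut off a proper subset of $W$. It has $|W|+s+k+1$ edges, and hence $s+k+1$ faces.

As before, each of the $s+k-1$ faces not containing the edge $uv$ has its own negative pair, which meets $W$. So $s=1$. Now let $U$ be the vertex set of either face containing $uv$, and put $Y=W\setminus U\neq\emptyset$. The pairs not meeting $W$ have total weight $n-|W|-1$. Since $z[V\setminus Y]\le n-|Y|-1$, the pairs in $U$ which meet $W$ have total weight at most $|U\cap W|$. But they include a path with $|U\cap W|+1$ edges. So this face too has a negative pair meeting $W$. We have found $k+2$ different negative pairs meeting $W$, a contradiction.
\end{proof}

\subsection{The ribbon of an admissible graph}\label{sec:ribbonK}

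Thicken $K$ in the plane, and put $z(e)$ left half twists in each edge $e$; a negative number means right half twists. Call the result $R_K$. By (\ref{eq:cut}) every cycle has even weight, so $R_K$ is orientable.

Two operations preserve admissibility and the isotopy class of $R_K$. The first is contraction of an edge of weight $0$. The second is a \emph{flype}. Two edges between the same two faces cut $K$ into two sides, and turning over one side transfers a half twist from one edge to the other. This preserves the weight of every cycle. The new faces have weight at least $2$ and total weight $2n$, so each has weight $2$.

Now suppose that the boundary of a face $w$ consists of two edges $h,h'$ of weight $1$ and possibly some edges of weight $0$. Suppose also that $h$ is the only edge between its two faces. Then $K_0=K-h$ is admissible. The band $h$ is parallel to $h'$, so $R_K$ is obtained from $R_{K_0}$ by plumbing a positive Hopf band.

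We will need the position of the plumbing arc $b$ on the boundary of the thickened $R_{K_0}$. It is obtained by pushing $h$ across $w$, in the plane. Thus it starts at an end of $h$, follows $\partial R_{K_0}$ along $w$, passes the half twist of $h'$ on the side facing $w$, and continues along $w$ to the other end of $h$. When one edge of a band rises, the underside of the band turns towards that edge. This gives the following rule.
\begin{quote}
$(*)$ Where $b$ follows the strand of $\partial R_{K_0}$ which passes over the half twist of $h'$, it lies on the underside of the ribbon.
\end{quote}

\begin{prop}\label{prop:hopf}
If $K$ is admissible, then $R_K$ is a plumbing of positive Hopf bands.
\end{prop}

\begin{proof}
For $n=2$ it is a Hopf band. For $n\ge3$, flype and contract until no edge has weight $0$ and no two edges lie between the same faces. By lemma \ref{lem:ears} there is an ear, which is now a bigon with two edges of weight $1$. Delete one of them and use induction on $n$.
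\end{proof}

\section{Contact structures from configurations}\label{sec:structures}

\subsection{Existence and uniqueness}\label{sec:exist}

Let $\delta$ be a configuration. The plane dual $K$ of $H$ is admissible, and is a spine of $S$. Put $N_d=0$ for diagonals. A cycle $\gamma$ of $K$ is an unknot whose framing in $S$ is $\frac12\sum_{e\in\gamma}N_e$, and it meets $\delta$ in $\sum_{e\in\gamma}(N_e+z(e))$ points. Since $z(\gamma)$ is even, the two signs exist. Moreover (\ref{eq:benn}) says precisely that $z(\gamma)\ge2$. So for an arc system of this shape, the inequalities in (\ref{eq:subtour}) are necessary for it to be a dividing set in the tight $S^3$. They also imply that $\delta$ cuts $S$ into discs.

Give a tubular neighbourhood $X$ of $S$ the invariant contact structure with dividing set $\delta$. After edge-rounding, the sutures on $\partial X$ follow $\partial S$, making a left half twist at each arc of $\delta$; compare \cite[sec.\ 6.3]{KM}. So $X$ is the thickened ribbon $R_K$ with its tight structure. By proposition \ref{prop:hopf} and section \ref{sec:ribbons}, this extends in exactly one way to a tight structure on $S^3$, which we call $\xi_\delta$. As $\delta$ determines the germ along $S$, the structure $\xi_\delta$ is unique up to equivalence.

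Orient $L$, and let $D$ have writhe $\omega$ and $m=\sum N_e$ crossings. The total framing of $L$ given by $S$ is $\omega+m$, and $\delta$ has $m+z[V]=m+n$ arcs. Hence
\begin{equation}\label{eq:tb}
\tb(\Lambda_\delta)=(\omega+m)-(m+n)=\omega-n.
\end{equation}
By Ng's theorem \cite{Ng}, this is the maximal Thurston--Bennequin number of $L$. This proves the first two assertions of theorem \ref{thm:exist}. The third is proved in section \ref{sec:fronts}.

\subsection{Most bypasses do not exist}

\begin{prop}\label{prop:necessary}
Suppose $S$ is convex in the tight $S^3$, and its dividing set is a configuration $\delta$. If there is a bypass which changes $\delta$, then its attaching arc meets three distinct arcs of $\delta$, and the middle one is a diagonal of weight $1$.
\end{prop}

\begin{proof}
Subdivide each edge $e$ of $K$ into $N_e+z(e)$ edges of weight $1$, one for each arc of $\delta$, and $N_e$ edges of weight $-1$. The resulting graph $\hat K$ is admissible. Its negative edges form a spanning forest, whose components correspond to the components of $S\setminus\delta$. As $G$ has no bridges, every cycle of $\hat K$ has at least two negative edges, and so at least four positive ones.

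Let the attaching arc $a$ meet the arcs $\alpha_1,\alpha_2,\alpha_3$ of $\delta$ in that order. Suppose they are not distinct. By the previous paragraph, no arc has the same component on both sides, and no two arcs lie between the same two components. So part of $a$ leaves $\alpha_2$ and returns to it on the same side, cutting off a half-disc. Then $a$ lies in a disc meeting $\delta$ in at most two chords. The surgery creates no closed curve, by tightness, and it preserves the Euler class of this disc. A diagram with at most two chords is determined by its Euler class, so $\delta$ does not change.

Hence the $\alpha_i$ are distinct, and we regard them as edges of $\hat K$. A sharp cycle visits each component of $S\setminus\delta$ at most once. Otherwise a path of negative edges would split it into two cycles of total weight less than $4$. So a sharp cycle containing $\alpha_1$ and $\alpha_2$ passes directly from one to the other, as $a$ does. The same holds for $\alpha_2$ and $\alpha_3$.

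If a sharp cycle contained all three $\alpha_i$, it could therefore be drawn along $a$. Bypass surgery in either direction replaces its three intersections with the $\alpha_i$ by one, which contradicts (\ref{eq:benn}).

So lemma \ref{lem:theta} applies. Consider the branch of the theta graph containing $\alpha_2$. The sharp cycle through $\alpha_1$ and $\alpha_2$ shows that this branch has no positive edge on one side of $\alpha_2$. The sharp cycle through $\alpha_2$ and $\alpha_3$ shows the same on the other side. The branch has weight $1$, so it has no negative edge either. Since every edge of $G$ contributes negative edges to $\hat K$, the arc $\alpha_2$ is a diagonal of weight $1$.
\end{proof}

\subsection{Transitions are realised by bypasses}

The converse holds for all $G$ and $N_e$.

\begin{prop}\label{prop:sufficient}
If there is a transition from $\delta$ to $\delta'$, then $\xi_\delta$ and $\xi_{\delta'}$ are equivalent.
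\end{prop}

We first restate this in terms of ribbons, so that we can remove ears. A \emph{marking} of an admissible graph $K$ consists of three distinct edges: an edge $d$ of weight $1$ with ends $p,q$, an edge $f$ at $p$, and an edge $f'$ at $q$. There are two corners at $p$ next to $f$. Let $c$ be the one from which $\partial R_K$ would pass over a left half twist in $f$. Going around $p$ from $c$, starting with $f$, let $A$ be the set of edges met before $d$. Define $c'$ and $A'$ at $q$ in the same way. The direction of rotation is the same at $p$ and at $q$.

The marking gives an attaching arc $a$ on the thickened ribbon. It starts on the suture in the corner $c$ and crosses the top of the disc at $p$. It then runs along the top of $d$, meeting the overstrand there, and crosses the top of the disc at $q$ to the suture in $c'$. It approaches the plane of $K$ only at its ends.

A cycle through $d$ has one further edge at $p$ and one at $q$. We call the marking \emph{free} if there is no sharp cycle through $d$ for which this pair of edges lies in $\{f\}\times A'$ or $A\times\{f'\}$.

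\begin{lem}\label{lem:translate}
In the situation of definition \ref{def:trans}, view $p\cup q$ from the side on which a bypass would produce the arcs $x_1x_2$, $x_3x_6$, $x_4x_5$. Then $f,d,f'$ is a free marking of $K$, the corners $c,c'$ lie in the faces $x_1,x_4$, and the attaching arc of the transition is isotopic to $a$ through attaching arcs on $\partial X$.
\end{lem}

\begin{proof}
Edge-rounding joins the upper end of each dividing arc to the lower end of the next, in a fixed direction around a disc. Consider a thickened hexagon containing just the bypass. If this direction were from $x_i$ to $x_{i-1}$, the upper arc $x_1x_2$ and the lower arc $x_6x_1$ would close up into a separate dividing curve. That is impossible on a tight ball, so the direction is from $x_i$ to $x_{i+1}$.

Thus on $\partial X$ the upper copy of the first arc of $f$ continues from $x_1$ towards $x_2$, through the corner of $p$ in the face $x_1$. This upper copy is the overstrand of a left half twist, so that corner is $c$, and we may slide the end of the attaching arc to it. The same applies at $q$ with $x_4$.

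Next take a cycle through $d$, $f$ and an edge of $A'$. It has $x_1,x_2$ on one side and $x_4,x_5,x_6$ on the other. Whichever side $x_3$ is on, the transition lowers its weight by $2$. As $\delta'$ satisfies (\ref{eq:subtour}), the cycle is not sharp. The case $A\times\{f'\}$ is symmetric.
\end{proof}

\begin{lem}\label{lem:bypass}
For a free marking of an admissible graph $K$, there is a bypass along $a$ in the complement $M$ of the thickened ribbon $R_K$.
\end{lem}

\begin{proof}
No sharp cycle contains $f,d,f'$, so lemma \ref{lem:theta} puts them on different branches of a theta graph. Its branch points must be $p$ and $q$. So $d$ is the only edge between its two faces, and $f,f'$ do not lie between the same two faces.

Consequently, if two edges lie between the same faces, one of them is unmarked. Move its weight to the other by flypes, turning over the side not containing $d$, and contract it. Contract all other unmarked edges of weight $0$ too. These steps preserve the ribbon, the arc $a$ and freeness. We may therefore assume that no two edges lie between the same faces, and that only $f$ and $f'$ can have weight $0$. We now use induction on $n$.

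Let $n=3$. Then $K$ consists of the edges $f,d,f'$, each of weight $1$. It is realised on a convex sphere whose dividing curve crosses each edge once, forming the triangle dual to $K$. Freeness forces $A=\{f\}$ and $A'=\{f'\}$, so $c$ and $c'$ lie in the face between $f$ and $f'$. In the notation of lemma \ref{lem:translate} we have $x_1=x_4$, $x_2=x_3$ and $x_5=x_6$. The new arcs $x_1x_2$, $x_3x_6$, $x_4x_5$ again form a triangle. The dividing set stays connected, so the bypass exists in the ball above the sphere.

Let $n\ge4$, and take ears $w,w'$ with $z(w,w')=0$. We claim that one of them has an unmarked edge of weight $1$ and is not bounded by both $f$ and $f'$. They are not both bounded by $f$ and $f'$, so the claim is clear unless one of them, say $w'$, has two marked edges of weight $1$. Neither of these edges bounds $w$, and one of them is $f$ or $f'$. So then $w$ is as claimed.

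Let $w$ be such an ear. We choose an unmarked edge $h$ of $w$ with weight $1$, so that the plumbing arc $b$ of section \ref{sec:ribbonK} misses $a$. If $w$ contains neither $c$ nor $c'$, any choice will do, since $b$ stays close to the plane along $w$.

Otherwise, say that $w$ contains $c$. Then $f$ bounds $w$, so $f'$ does not, and $w$ does not contain $c'$. Let $h$ be the edge other than $f$ at the corner $c$. If $h$ were $d$, the sharp cycle $\partial w$ would run through $f$, $d$ and the last edge of $A'$, contrary to freeness. So $h$ is unmarked, and has weight $1$. The strand of $\partial R_K$ leaving $c$ along $f$ passes over the first half twist it meets, which is that of the other weight $1$ edge of $w$. By $(*)$, the arc $b$ passes $c$ on the underside of the ribbon. The arc $a$ arrives there on top, so they are disjoint.

The marking of $K-h$ is still free. By induction there is a bypass along $a$ in the complement of its ribbon. By section \ref{sec:ribbons}, this bypass survives the plumbing along $b$.
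\end{proof}

\begin{proof}[Proof of proposition \ref{prop:sufficient}]
Lemmas \ref{lem:translate} and \ref{lem:bypass} give a bypass in $(S^3,\xi_\delta)$ along the attaching arc of the transition. Pushing $S$ across it gives a convex surface with dividing set $\delta'$, isotopic to $S$ relative to $L$. The uniqueness in section \ref{sec:exist} now shows that $\xi_\delta$ is equivalent to $\xi_{\delta'}$.
\end{proof}

\subsection{Concluding the proofs}

\begin{proof}[Proof of theorem \ref{thm:rigid}]
Suppose $\xi_\delta$ and $\xi_{\delta'}$ are equivalent. Gray stability gives two convex surfaces in one contact structure, isotopic relative to $L$, with dividing sets $\delta$ and $\delta'$. By lemma \ref{lem:discrete} they are related by bypass attachments. By proposition \ref{prop:necessary} none of these changes $\delta$. For the last assertion, give weight $1$ to the edges of a Hamiltonian cycle and weight $0$ to the others, and choose either sign.
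\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
One direction is proposition \ref{prop:sufficient}. For the other, lemma \ref{lem:discrete} reduces us to showing that a bypass which changes a configuration performs a transition.

Let $e=uv$ be an edge of $G$. No diagonal joins $u$ to $v$, because $\{u,v\}$ does not separate $G$. So in any configuration
\[
z(e)=z(u,v)=2-\sum_{w\ne u,v}z(u,w)\ge4-n.
\]
If $e$ lies on a region with more than three sides, its band therefore carries $N_e+z(e)\ge1$ arcs.

By proposition \ref{prop:necessary}, the attaching arc has its midpoint on a diagonal $d$ of weight $1$. The region containing $d$ has more than three sides, so each of its bands carries an arc of $\delta$. Hence the attaching arc stays in the faces $p,q$ of $H$ next to $d$, and ends on their sides. The surgery is thus the operation of definition \ref{def:trans}. It preserves the number of arc ends at each vertex of $G$. A loop at $v$ would lower the weight of the cycle around $v$ to $0$. This, and any other failure of (\ref{eq:subtour}), is excluded by (\ref{eq:benn}). So the surgery is a transition.
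\end{proof}

For example, let $G$ be a 4-cycle with $(N_e)=(2,1,1,1)$, so that $L$ is the positive knot $5_2$. The square itself is one weighting, and it has no diagonals. Four more consist of two opposite sides and a diagonal in each region. With signs there are ten configurations. A transition in the inner region, followed by one in the outer region, restores the weights and reverses the sign. So the eight configurations with diagonals form two classes, and there are four classes in all. After symmetries are taken into account, this knot is known to have two maximal representatives, the Chekanov pair \cite{Ch,ENV}.

\section{Fronts and knot theory}\label{sec:knots}

\subsection{Alternating fronts}\label{sec:fronts}

The following proposition completes the proof of theorem \ref{thm:exist}.

\begin{prop}\label{prop:fronts}
A front with diagram $D$ and maximal Thurston--Bennequin number is given by a configuration $\delta$ with $z(e)\ge-1$ for every edge $e$ of $G$. The arcs of $\delta$ miss the crossing arcs of $D$, and an edge of $D$ with $\kappa$ cusps contains $\kappa+1$ of their ends.
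\end{prop}

\begin{proof}
At a crossing of a front, a band with a right half twist occupies the left and right quadrants. The segment joining the two strands in the direction of projection is Legendrian, and along it the contact planes sweep through just those quadrants. So we may take $S$ tangent to the contact planes along these crossing arcs.

Along an edge of $D$, the surface $S$ twists by $+\frac12$ relative to the blackboard framing, and the contact planes twist by $-\frac{\kappa}{2}$. Their twisting relative to $S$ is thus $-\frac12(\kappa+1)<0$. So we can make $S$ convex, first near $L$ and the crossing arcs and then on the remaining discs, with a dividing set $\delta$ as in the last sentence of the statement. By tightness it has no closed curves. By the computation in (\ref{eq:tb}), it has $m+n$ arcs.

For $v\in V$, let $\gamma_v$ be the curve in $S$ which runs once around $v$. It can be drawn so as to cross only the arcs of $\delta$ with exactly one end facing $v$, once each. Hence $\sum_v|\gamma_v\cap\delta|\le2(m+n)$. Adding the inequalities (\ref{eq:benn}) for the $\gamma_v$ gives the reverse inequality. So no arc has both ends facing the same vertex, and each $\gamma_v$ attains equality in (\ref{eq:benn}). Every arc is therefore a diagonal or runs across a band, and $z(\partial v)=2$ for all $v$. The rest of (\ref{eq:subtour}) follows from (\ref{eq:benn}).

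Finally, each of the $N_e-1$ bigons in the band of $e$ contains an arc, so $z(e)\ge-1$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:cusps}]
Let $\beta$ be the crossing arc at a positive crossing. The two strands of $L$ run along its band in the same direction. Place $\beta$ in the band, disjoint from $\delta$, and count the ends of $\delta$ on one of the two arcs into which $\partial\beta$ cuts $L$. Moving $\beta$ past a parallel arc of $\delta$ gains one end and loses one, so the count depends only on $\delta$. A transition does not move the ends of $\delta$, and $\beta$ can be placed away from it. So transitions preserve the count.

For the configuration of a front, proposition \ref{prop:fronts} shows that the count is the number of edges of $D$ on the loop plus the number of cusps on it. The result now follows from theorem \ref{thm:main}.
\end{proof}

\subsection{Symmetries}

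\begin{proof}[Proof of corollary \ref{cor:unmarked}]
By \cite{MT}, every orientation-preserving homeomorphism between the links of reduced prime alternating diagrams is isotopic, as a map of pairs, to a composite of flypes and homeomorphisms preserving the projection sphere. When $G$ is 3-connected, the only flypes of $D$, up to such homeomorphisms, move a crossing along its band. These preserve $S$ and its decomposition into discs and bands. So every symmetry of $(S^3,L)$ acts on configurations through an automorphism of $G$ preserving the $N_e$.

Conversely, by Whitney's theorem such an automorphism extends to a homeomorphism of the sphere. Exchanging the two sides of the sphere if necessary, it extends to an orientation-preserving symmetry of $(S^3,S)$. The corollary now follows from theorems \ref{thm:main} and \ref{thm:rigid}.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:nofront}]
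Let $G$ consist of a path $w_1w_2w_3w_4$, two vertices $u,v$ joined to every $w_i$, and the edge $uv$. This is a 3-connected triangulation of the sphere with $12$ edges. Take $N_{uv}=2$ and all other $N_e=1$, so that $D$ has $13$ crossings. Put
\[
z(uw_i)=z(vw_i)=1,\qquad z(w_iw_{i+1})=0,\qquad z(uv)=-2.
\]
A cut separating $u$ from $v$ has weight $4-2=2$. Any other cut has weight twice the number of $w_i$ which it separates from $u$ and $v$. So, with either sign, this is a configuration $\delta$ without diagonals.

Suppose $\Lambda_\delta$ is Legendrian isotopic to a front with $13$ crossings. A minimal diagram of a prime alternating link is reduced and alternating \cite{Th}, so by the flyping theorem this front has diagram $D$. By proposition \ref{prop:fronts}, it is given by a configuration with all weights at least $-1$. By corollary \ref{cor:unmarked}, that configuration is the image of $\delta$ under an automorphism of $G$. This contradicts $z(uv)=-2$.
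\end{proof}

\end{document}
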